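\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\newtheorem*{rem*}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\espr}{\mathcal{B}^{\mathrm{e}}}
\newcommand{\dspr}{\mathcal{B}^{\Delta}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}

\title{Two-row Delta Springer varieties, one subspace at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M15; Secondary: 05E10, 20C08}
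\keywords{Delta Springer varieties, cup diagrams, degenerate affine Hecke algebra}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the four main theorems of Lacabanne--Vaz--Wilbert on two-row $\Delta$-Springer varieties. The irreducible components and the Betti numbers both come from one lemma on forgetting the last subspace of a flag. The homology is then the kernel of a power of $\sum_i\partial/\partial X_i$ on square-free polynomials. From this we read off its structure as a representation of the symmetric group, and its stability and irreducibility under the degenerate affine Hecke algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Springer \cite{spr78} realized the irreducible representations of Weyl groups in the cohomology of varieties of flags preserved by a nilpotent element. For a nilpotent matrix with two Jordan blocks, these varieties can be written down completely. Fung \cite{Fun03} found their components, Stroppel--Webster \cite{SW12} expressed the answer through cup diagrams, and Russell--Tymoczko and Russell \cite{RuTy11,russell} described the action on homology using products of spheres. Saunders--Wilbert \cite{SW22} obtained parallel results for Kato's exotic Springer fibers \cite{Kato06} attached to one-row bipartitions.

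The $\Delta$-Springer varieties of Griffin--Levinson--Woo \cite{GLW} generalize the Springer fibers of type $A$. Lacabanne--Vaz--Wilbert \cite{LVW} showed that the two-row ones include both of the families above. They determined their components and homology, and discovered an irreducible action of the degenerate affine Hecke algebra in each homological degree.

\subsubsection*{Motivation}

The statements in \cite{LVW} are elementary, but their proofs draw on a good deal of earlier theory. The classification of components uses the count and the dimension of the components from \cite{GLW}, and a reduction lemma from \cite{SW22}. The homology is computed through the topological model of \cite{SW22}, a paving by attracting cells and a skein calculus. The Hecke action is calculated twice on a basis of cup diagrams, in homology and in a $\mathfrak{gl}_2$-tensor space, so that irreducibility can be taken from a duality theorem of Suzuki \cite{suz98}. Our aim is to reach the same theorems without any of these steps.

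\subsubsection*{What we do in this paper}

Fix $n\geq1$ and $0\leq m\leq k\leq n/2$, and put $N=n-m$. For a nilpotent operator $x$ on $\CC^n$ with Jordan blocks of sizes $n-k$ and $k$, the $\Delta$-Springer variety is
\[
\dspr_{(n-k,k),m}=\{0=F_0\subset\dots\subset F_N\subseteq\CC^n\mid \dim F_i=i,\ xF_i\subseteq F_{i-1},\ \im x^m\subseteq F_N\}.
\]
We abbreviate it to $\dspr$. A $\Delta$-cup diagram is a cup diagram with $n$ vertices and $k$ cups, none of which begins among the last $m$ vertices. The following are the four main theorems of \cite{LVW}, and we prove all of them.

\begin{mainthm}[Theorem~\ref{thm:components}]
The irreducible components of $\dspr$ are indexed by the $\Delta$-cup diagrams, and are cut out by the relations of Definition~\ref{def:Ka}. Each of them is a $k$-fold iterated $\PP^1$-bundle, hence smooth.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:exotic}]
The variety $\dspr$ is isomorphic to a union of irreducible components of the exotic Springer fiber $\espr_{((N-k),(k))}$.
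\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:homology}]
For $0\leq d\leq k$, the $S_N$-module $H_{2d}(\dspr)$ is the skew Specht module of shape $(n-d,d)/(m)$.
\end{mainthm}

\begin{mainthm}[Theorem~\ref{thm:hecke}]
For $0\leq d\leq k$, Dunkl operators extend the $S_N$-action on $H_{2d}(\dspr)$ to an irreducible action of the degenerate affine Hecke algebra.
\end{mainthm}

The proofs rest on two observations. The first is that the condition on $\im x^m$ is automatic, so the length of the flag can vary freely, also outside the range $m\leq k$. Forgetting the last subspace is then a map between two varieties of the same family. Its fibers are lines over a third such variety and points elsewhere (Lemma~\ref{lem:key}). Induction gives the components and the Betti numbers.

The second is that $F_N$ moves in a variety of dimension at most $m$, so that $c_1(F_N)^{m+1}=0$. Let $A_d$ be the span of the square-free monomials of degree $d$ in $X_1,\dots,X_N$. A dimension count turns this vanishing into an exact sequence
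\begin{equation}\label{eq:exact}
0\longrightarrow H_{2d}(\dspr)\longrightarrow A_d\xrightarrow{\ \partial^{m+1}\ }A_{d-m-1}\longrightarrow0,
\qquad \partial=\sum_{i=1}^N\frac{\partial}{\partial X_i},
\end{equation}
for $0\leq d\leq k$. Main Theorem~3 becomes the Jacobi--Trudi identity, and stability under the Hecke algebra becomes the Leibniz rule. For irreducibility we apply one operator to two polynomials. No basis of the homology is needed.

\begin{rem*}
What is offered as new is this route to the theorems. The relations defining the components are those of \cite{Fun03,SW12,SW22,LVW}, the ambient variety is due to Cautis--Kamnitzer \cite{CK08}, and the Hecke action and its parameters are taken from \cite{LVW}. Induction by removing one end of a flag goes back to Spaltenstein \cite{Spa76}. For $m=0$ and $m=k$, the subspace of $A_d$ in \eqref{eq:exact} was found in other terms in \cite{RuTy11,russell} and \cite{SW22}, and a basis of it for all $m$ is given in \cite{LVW}. Polynomial models of this kind are classical; see \cite{RYZ,SpTe} for closely related ones. Main Theorem~3 also follows from the general skewing formula of Gillespie--Griffin \cite{GiGr}, which builds on the description of the cohomology ring in \cite{GLW}.
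\end{rem*}

\subsubsection*{Conventions}

Varieties are complex and reduced, (co)homology has complex coefficients, and $b_i$ denotes the $i$th Betti number. We set $\binom{l}{d}=0$ unless $0\leq d\leq l$, and $A_d=0$ for $d<0$. The outside results we use are textbook ones: the projective bundle theorem, excision for triangulable pairs, Young's rule and the Jacobi--Trudi identity.

\section{\texorpdfstring{$\Delta$}{Delta}-Springer varieties}

\subsection{The Cautis--Kamnitzer variety}

Let $W$ be the vector space with basis $e_i,f_i$ $(i\geq1)$. Define $ze_i=e_{i-1}$ and $zf_i=f_{i-1}$, where $e_0=f_0=0$, and put
\[
E_{a,b}=\spn(e_1,\dots,e_a,f_1,\dots,f_b).
\]
We write $z^{-s}F$ for the preimage of $F$ under $z^s$. Since $z$ is onto with two-dimensional kernel, $\dim z^{-s}F=\dim F+2s$. For instance, $z^{-s}E_{a,b}=E_{a+s,b+s}$. If $F\subseteq F'$ are finite-dimensional $z$-stable subspaces, then
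\begin{gather}
z^sF'\subseteq F\quad\text{for }s=\dim F'/F,\label{eq:nil}\\
W/F\cong W\quad\text{as $\CC[z]$-modules}.\label{eq:quot}
\end{gather}
The first statement holds because $z$ is nilpotent on $F'/F$. For the second, $z$ is onto and locally nilpotent on $W/F$, with two-dimensional kernel $z^{-1}F/F$. So a basis of this kernel, together with successive preimages of its two vectors, is a basis of $W/F$.

Following \cite{CK08}, let
\[
Y_l=\{0=F_0\subset F_1\subset\dots\subset F_l\subset W\mid\dim F_i=i,\ zF_i\subseteq F_{i-1}\}.
\]
These flags lie in $E_{l,l}$, so $Y_l$ is a projective variety. The map $p\colon Y_l\to Y_{l-1}$ forgetting $F_l$ is the $\PP^1$-bundle of lines in $z^{-1}F_{l-1}/F_{l-1}$.

\subsection{Forgetting the last subspace}

For $0\leq k\leq n/2$ and $0\leq l\leq n$, set $E=E_{n-k,k}$ and
\[
B^l_{n,k}=\{F_\bullet\in Y_l\mid F_l\subseteq E\}.
\]
We let $B^l_{n,k}$ be empty if $k<0$ or $l>n$. Identify $(\CC^n,x)$ with $(E,z)$. By \eqref{eq:nil}, a stable subspace of codimension $m$ in $E$ contains $z^mE$. Therefore
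\[
\dspr=B^N_{n,k}.
\]

\begin{lem}\label{lem:key}
Let $1\leq l\leq n$. The fibers of $p\colon B^l_{n,k}\to B^{l-1}_{n,k}$ over the closed subvariety $B^{l-1}_{n-2,k-1}$ are entire fibers of $Y_l\to Y_{l-1}$. Every other fiber is a single point.
\end{lem}

\begin{proof}
A fiber consists of the lines in $(z^{-1}F_{l-1}\cap E)/F_{l-1}$. This is the kernel of a nilpotent operator on $E/F_{l-1}\neq0$, so it has dimension $1$ or $2$. The dimension is $2$ exactly when $z^{-1}F_{l-1}\subseteq E$. For $k=0$ this is impossible, as $f_1\notin E$. For $k\geq1$ we have $E=z^{-1}E_{n-k-1,k-1}$, so it means that $F_{l-1}\subseteq E_{n-k-1,k-1}$.
\end{proof}

\section{Irreducible components}

\subsection{Explicit description of the components}

A \emph{cup diagram} on the vertices $1,\dots,n$ is a set of disjoint pairs $i<j$, called \emph{cups}, such that the vertices strictly between the ends of any cup are paired among themselves. Unpaired vertices are \emph{rays}. The left endpoints of the cups determine the diagram: reading from left to right, any other vertex closes the last cup still open, and is a ray if there is none. Let $\BB^l_{n,k}$ be the set of diagrams with $k$ cups whose left endpoints are all at most $l$. The $\Delta$-cup diagrams are the elements of $\BB^N_{n,k}$.

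\begin{defn}\label{def:Ka}
For a cup diagram $\ba$ on $n$ vertices and $0\leq l\leq n$, let $K^l_\ba$ be the set of flags in $Y_l$ such that
\begin{enumerate}[(i)]
\item $F_j=z^{-(j-i+1)/2}F_{i-1}$ for each cup $i<j$ with $j\leq l$;
\item $F_i=F_{i-1}+\CC e_{(i+\rho(i))/2}$ for each ray $i\leq l$, where $\rho(i)$ counts the rays among $1,\dots,i$.
\end{enumerate}
We write $K_\ba=K^N_\ba$.
\end{defn}

\begin{thm}\label{thm:components}
The following hold.
\begin{enumerate}[(a)]
\item The map $\ba\mapsto K_\ba$ is a bijection from $\BB^N_{n,k}$ to the set of irreducible components of $\dspr$.
\item Each component $K_\ba$ is a tower of $k$ bundles with fiber $\PP^1$ over a point. In particular, it is smooth of dimension $k$.
\item Each component is also a $k$-fold iterated bundle over $\PP^1$: there are varieties $K_\ba=Z_1,Z_2,\dots,Z_{k+1}=\mathrm{pt}$ and fiber bundles $Z_j\to\PP^1$ with fiber $Z_{j+1}$.
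\end{enumerate}
\end{thm}

\begin{lem}\label{lem:tower}
Let $\ba$ have $n$ vertices and $k$ cups. The map $p\colon K^l_\ba\to K^{l-1}_\ba$ is a $\PP^1$-bundle if $l$ is a left endpoint, and an isomorphism otherwise. Moreover, $K^l_\ba$ is a closed subvariety of $B^l_{n,k}$.
\end{lem}

\begin{proof}
If $l$ is a left endpoint, there is no new relation, and $K^l_\ba=p^{-1}(K^{l-1}_\ba)$. In the other two cases the new relation prescribes $F_l$. We must check that it extends any $F_\bullet\in K^{l-1}_\ba$ to a point of $Y_l$.

Suppose that $i<l$ is a cup, with $l-i+1=2s$. Composing the relations of the outermost cups between $i$ and $l$ gives $F_{l-1}=z^{-(s-1)}F_i$. Apply $z^{-(s-1)}$ to $F_{i-1}\subset F_i\subset z^{-1}F_{i-1}$. We find that the $l$-dimensional space $F_l=z^{-s}F_{i-1}$ satisfies $zF_l\subset F_{l-1}\subset F_l$.

Next, if the first $h$ vertices form $c$ complete cups and $r$ rays, then
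\begin{equation}\label{eq:outer}
F_h=E_{c+r,c}\quad\text{on }K^h_\ba.
\end{equation}
To see this, pass through the rays and outermost cups from left to right. A cup enclosing $s-1$ others applies $z^{-s}$, and a ray preceded by $c'$ cups and $r'$ rays adjoins $e_{c'+r'+1}$. So if $l$ is a ray, the last step is of the form $E_{c+r,c}\subset E_{c+r+1,c}$, which is allowed in $Y_l$.

In both cases $K^l_\ba$ is the image of an algebraic section of $p$ over $K^{l-1}_\ba$, so it is closed by induction. Finally, each point of $K^l_\ba$ extends to a point of $K^n_\ba$, and there $F_n=E$ by \eqref{eq:outer}. Hence $F_l\subseteq E$.
\end{proof}

\begin{prop}\label{prop:cover}
For $k\leq l\leq n$ we have $B^l_{n,k}=\bigcup_{\ba\in\BB^l_{n,k}}K^l_\ba$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:tower} gives one inclusion. We prove the other by induction on $l$, for all $n$ and $k$ at once. If $l=k$, the diagram with left endpoints $1,\dots,k$ has $K^l_\ba=Y_l$. Now let $l>k$ and $F_\bullet\in B^l_{n,k}$.

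Suppose that $p(F_\bullet)\in B^{l-1}_{n-2,k-1}$. By induction, $p(F_\bullet)\in K^{l-1}_\bb$ for some $\bb\in\BB^{l-1}_{n-2,k-1}$. Insert two new vertices, joined by a cup, just after the first $l-1$ vertices of $\bb$. The result is a diagram $\ba\in\BB^l_{n,k}$, and $K^l_\ba=p^{-1}(K^{l-1}_\bb)$ contains $F_\bullet$.

Otherwise, $F_\bullet$ is the only point of $B^l_{n,k}$ above $p(F_\bullet)$, by Lemma~\ref{lem:key}. By induction, $p(F_\bullet)\in K^{l-1}_\ba$ for some $\ba\in\BB^{l-1}_{n,k}\subseteq\BB^l_{n,k}$. By Lemma~\ref{lem:tower} it has a lift in $K^l_\ba\subseteq B^l_{n,k}$, and this lift must be $F_\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Part (b) follows from Lemma~\ref{lem:tower}. The $K_\ba$ are thus closed, irreducible and of equal dimension, and they cover $\dspr$ by Proposition~\ref{prop:cover}. So they are its components. For $l\leq N$, the image of $K_\ba$ in $Y_l$ is $K^l_\ba$, whose dimension counts the left endpoints up to $l$. Hence $K_\ba$ determines $\ba$, which proves (a).

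For (c), fix $G_\bullet\in K_\ba$. Let $i_1<\dots<i_k$ be the left endpoints, put $i_{k+1}=N+1$, and let
\[
Z_j=\{F_\bullet\in K_\ba\mid F_h=G_h\text{ for all }h<i_j\}.
\]
Let $i<i'$ be the cup starting at $i=i_j$. By Lemma~\ref{lem:tower}, we have $Z_1=K_\ba$, and $Z_{j+1}$ is a fiber of
\[
Z_j\longrightarrow\PP(z^{-1}G_{i-1}/G_{i-1}),\qquad F_\bullet\longmapsto F_i/G_{i-1}.
\]
The group $GL_2$ acts on $W$, in the same way on each plane $\spn(e_h,f_h)$, and hence on $W/G_{i-1}$ by \eqref{eq:quot}. This action commutes with $z$. Let it move the spaces $F_h$ with $i\leq h<i'$, and leave the others alone. It fixes $F_{i-1}$, and also $F_{i'}=z^{-(i'-i+1)/2}G_{i-1}$ if $i'\leq N$. Since the vertices between $i$ and $i'$ are paired among themselves, all conditions defining $Z_j$ are preserved. The displayed map is therefore $GL_2$-equivariant. It is locally trivial because $GL_2\to\PP^1$ is onto and has local sections.
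\end{proof}

\begin{exe}\label{ex:33}
For $(n-k,k)=(3,3)$ and $m=2$, the three components are given in $Y_4$ by $F_2=z^{-1}F_0$, by $F_3=z^{-1}F_1$ and by $F_4=z^{-1}F_2$. The first two are $\PP^1$-bundles over the components of $B^3_{4,2}$. The third maps isomorphically to $B^3_{6,3}=Y_3$.
\end{exe}

\section{Comparison with exotic Springer fibers}

Give $E_{N,N}$ the symplectic form with $\omega(e_i,f_j)=\delta_{i+j,N+1}$ and $\omega(e_i,e_j)=\omega(f_i,f_j)=0$. Then $z$ is self-adjoint. In the labeling of \cite{AH}, the pair $(z,e_{N-k})$ represents the orbit of the bipartition $((N-k),(k))$; see \cite[Section~2.1]{SW22}. Its exotic Springer fiber is, by definition,
\[
\espr_{((N-k),(k))}=\{F_\bullet\in Y_N\mid F_N\text{ is isotropic and }e_{N-k}\in F_N\}.
\]

\begin{thm}\label{thm:exotic}
We have $\espr_{((N-k),(k))}=B^N_{N+k,k}$. The variety $\dspr$ is the union of those of its components whose diagrams have at most $m$ cups ending after the vertex $N$.
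\end{thm}

\begin{proof}
As observed in \cite{SW22}, isotropy is automatic. Indeed, $F_N$ is a sum of two cyclic $\CC[z]$-modules of dimensions $r,s\geq0$ with $r+s=N$. Each is isotropic, since self-adjointness makes $\omega(z^iv,z^jv)$ symmetric in $i$ and $j$. They lie in $E_{r,r}$ and $E_{s,s}$, which are orthogonal.

If $e_{N-k}\in F_N$, then $E_{N-k,0}\subseteq F_N$, and \eqref{eq:nil} gives $F_N\subseteq z^{-k}E_{N-k,0}=E_{N,k}$. Conversely, if $F_N\subseteq E_{N,k}$, then \eqref{eq:nil} gives $e_{N-k}=z^ke_N\in F_N$. This proves the first claim.

Theorem~\ref{thm:components} applies to $B^N_{N+k,k}=\dspr_{(N,k),k}$. Appending $k-m$ rays to a diagram $\ba\in\BB^N_{n,k}$ does not change $K_\ba$. The diagrams so obtained are exactly the elements of $\BB^N_{N+k,k}$ with at most $m$ cups ending after $N$.
\end{proof}

\section{Homology and the action of the symmetric group}

\subsection{A polynomial description of the homology}

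Let $t_i=-c_1(F_i/F_{i-1})\in H^2(Y_l)$. The map $z$ identifies the vector bundle $z^{-1}F_{l-1}/\ker z$ with $F_{l-1}$, and $\ker z$ is a trivial bundle. So $z^{-1}F_{l-1}/F_{l-1}$ has total Chern class $1$, and the projective bundle theorem gives
\[
H^*(Y_l)=\CC[t_1,\dots,t_l]/(t_1^2,\dots,t_l^2).
\]
We identify $H_{2d}(Y_N)$ with $A_d$ by taking the monomials $X_U=\prod_{i\in U}X_i$ as the basis dual to the monomials $\prod_{i\in U}t_i$. The transpose of multiplication by $t_i$ is then $\partial/\partial X_i$. Hence $\partial$ is the transpose of multiplication by $-c_1(F_N)$. The group $S_N$ acts on $A=\bigoplus_dA_d$ by permuting the variables, and this action commutes with $\partial$. We write $V_\mu$ for the Specht module of a straight or skew shape $\mu$.

\begin{thm}\label{thm:homology}
Let $0\leq d\leq k$. The inclusion $\dspr\subseteq Y_N$ gives the exact sequence \eqref{eq:exact}. In particular, $H_{2d}(\dspr)$ is an $S_N$-submodule of $A_d$, and
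\[
H_{2d}(\dspr)\cong\bigoplus_{j=\max(0,d-m)}^{\min(d,N-d)}V_{(N-j,j)}\cong V_{(n-d,d)/(m)}.
\]
All other homology groups of $\dspr$ vanish.
\end{thm}

\begin{rem}\label{rem:dictionary}
This is the action considered in \cite{GLW,LVW}: its dual permutes the Chern classes $t_i$. As noted at the end of \cite[Section~5]{LVW}, the diffeomorphism $Y_N\cong(\PP^1)^N$ of \cite[Theorem~2.1]{CK08} takes $t_i$ to the hyperplane class of the $i$th factor. Thus $X_U$ is the line diagram $l_U$ of \cite{LVW}. We need this dictionary only to compare statements.
\end{rem}

\begin{lem}\label{lem:betti}
For $0\leq l\leq n$, the restriction $H^*(Y_l)\to H^*(B^l_{n,k})$ is onto, and
\[
b_{2d}(B^l_{n,k})=\binom{l}{d}-\binom{l}{n+1-d}\qquad\text{for all integers }d\leq k.
\]
\end{lem}

\begin{proof}
We use induction on $l$. For $l=0$ the variety is a point. For $l\geq1$, put
\[
B=B^l_{n,k},\qquad B'=B^{l-1}_{n,k},\qquad B''=B^{l-1}_{n-2,k-1},\qquad P=p^{-1}(B'').
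\]
By Lemma~\ref{lem:key}, $p\colon(B,P)\to(B',B'')$ is a map of compact triangulable pairs which is bijective from $B\setminus P$ to $B'\setminus B''$. It becomes a homeomorphism when $P$ and $B''$ are collapsed, so $p^*\colon H^*(B',B'')\to H^*(B,P)$ is an isomorphism. The projective bundle theorem gives $H^*(P)=H^*(B'')\oplus t_lH^*(B'')$.

By induction, the $t_i$ generate $H^*(B')$ and $H^*(B'')$, and hence also $H^*(P)$. The long exact sequences of the two pairs therefore break up into
\[
\begin{array}{ccccccccc}
0&\to&H^*(B',B'')&\to&H^*(B')&\to&H^*(B'')&\to&0,\\[2pt]
0&\to&H^*(B,P)&\to&H^*(B)&\to&H^*(P)&\to&0,
\end{array}
\]
and $p^*$ maps the first row to the second. Thus the kernel of $H^*(B)\to H^*(P)$ lies in $p^*H^*(B')$, and the $t_i$ generate $H^*(B)$. Counting dimensions, we get
\[
b_{2d}(B)=b_{2d}(B')+b_{2d-2}(B'').
\]
The last term equals $\binom{l-1}{d-1}-\binom{l-1}{n-d}$. This holds by induction, unless $k=0$ or $l=n$, when both sides are zero. Pascal's rule finishes the proof.
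\end{proof}

\subsection{Action of the symmetric group}

Let $\varepsilon_q$ denote the elementary symmetric polynomial of degree $q$, with $\varepsilon_q=0$ for $q<0$. For $0\leq j\leq\min(d,N-d)$, put
\[
\phi_j=(X_1-X_2)\cdots(X_{2j-1}-X_{2j}),\qquad u_{j,d}=\phi_j\,\varepsilon_{d-j}(X_{2j+1},\dots,X_N),
\]
and let $A_{j,d}\subseteq A_d$ be the $S_N$-module generated by $u_{j,d}$. We will use the identities
\begin{equation}\label{eq:derivative}
\partial\phi_j=0,\qquad\partial\varepsilon_q=(s-q+1)\varepsilon_{q-1}\quad\text{in $s$ variables}.
\end{equation}
The next lemma is classical.

\begin{lem}\label{lem:young}
We have $A_d=\bigoplus_{j=0}^{\min(d,N-d)}A_{j,d}$ and $A_{j,d}\cong V_{(N-j,j)}$. The operator $\partial$ kills $A_{j,j}$, and maps $A_{j,d}$ isomorphically onto $A_{j,d-1}$ if $j<d$.
\end{lem}

\begin{proof}
Young's rule \cite[Section~14]{James} says that the permutation module $A_d$ is the sum of the pairwise non-isomorphic irreducible modules $V_{(N-j,j)}$, $0\leq j\leq\min(d,N-d)$, each taken once. The polytabloid $\phi_j$ generates $V_{(N-j,j)}$ in $A_j$. Multiplication by $\varepsilon_{d-j}(X_1,\dots,X_N)$ modulo the squares of the variables is an equivariant map $A_j\to A_d$. It sends $\phi_j$ to $u_{j,d}\neq0$, because
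\[
(X_a-X_b)(1+X_a)(1+X_b)\equiv X_a-X_b.
\]
This proves the first statement. By \eqref{eq:derivative}, $\partial u_{j,j}=0$, and $\partial u_{j,d}=(N-d-j+1)u_{j,d-1}\neq0$ for $j<d$. The second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
By Lemma~\ref{lem:betti}, $H_*(\dspr)$ embeds in $A$, and $b_{2d}(\dspr)=\dim A_d-\dim A_{d-m-1}$. In particular there is no odd homology. There is none above degree $2k$ because $\dim\dspr=k$.

For $F_\bullet\in\dspr$, the quotient $F_N/z^mE$ is an $m$-dimensional stable subspace of $W/z^mE\cong W$. It is thus the last member of a flag in $Y_m$, a variety of dimension $m$. So the image of $F_\bullet\mapsto F_N$ in the Grassmannian has dimension at most $m$. The class $c_1(F_N)$ is pulled back from this image, and hence $c_1(F_N)^{m+1}=0$ on $\dspr$. Transposing, we see that $\partial^{m+1}$ kills $H_{2d}(\dspr)$.

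Since $2d\leq n$, we have $d-m\leq N-d$. Lemma~\ref{lem:young} then shows that $\partial^{m+1}\colon A_d\to A_{d-m-1}$ is onto, and that its kernel is the sum of the $A_{j,d}$ with $j\geq d-m$. Comparing dimensions proves \eqref{eq:exact}, and gives
\begin{equation}\label{eq:sum}
H_{2d}(\dspr)=\bigoplus_{j=\max(0,d-m)}^{\min(d,N-d)}A_{j,d}.
\end{equation}
By \eqref{eq:exact}, the Frobenius characteristic of this module is $\mathsf h_{n-d-m}\mathsf h_d-\mathsf h_{n-d+1}\mathsf h_{d-m-1}$, where the $\mathsf h_i$ are the complete symmetric functions. This is the Jacobi--Trudi determinant \cite[I.(5.4)]{Mac} for the skew Schur function of shape $(n-d,d)/(m)$, which is the characteristic of $V_{(n-d,d)/(m)}$; see \cite{jp79}.
\end{proof}

\begin{exe}
In Example~\ref{ex:33}, we have $H_{2d}(\dspr)=A_d$ for $d\leq2$, while $H_6(\dspr)$ consists of the elements of $A_3$ whose coefficients add up to zero. The even Betti numbers are $1,4,6,3$.
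\end{exe}

\section{Action of the degenerate affine Hecke algebra}

\subsection{The action on square-free polynomials}

Write $s_{ij}$ for the transposition of $i$ and $j$, and $s_i=s_{i,i+1}$. The degenerate affine Hecke algebra $\cH_N$ is generated by $\CC S_N$ and commuting elements $x_1,\dots,x_N$, subject to
\begin{equation}\label{eq:hecke}
x_{i+1}s_i-s_ix_i=1,\qquad s_ix_j=x_js_i\quad(j\neq i,i+1).
\end{equation}
It is already generated by $S_N$ and $x_N$. We define operators on $A$ by
\begin{equation}\label{eq:operators}
y_i(g+X_ih)=X_i\bigl(\partial g+(m+1)h\bigr),\qquad x_i=y_i-\sum_{j>i}s_{ij},
\end{equation}
where $g$ and $h$ do not involve $X_i$. Note that $x_N=y_N$. On monomials,
\[
x_iX_U=\begin{cases}
\displaystyle\bigl(m+1-|\{j\in U\mid j>i\}|\bigr)X_U-\sum_{j\notin U,\ j>i}s_{ij}X_U&\text{if }i\in U,\\[12pt]
\displaystyle-|\{j\notin U\mid j>i\}|\,X_U+\sum_{j\in U,\ j<i}s_{ij}X_U&\text{if }i\notin U.
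\end{cases}
\]
These are the Dunkl operators $\mathcal D_i^{(\boldsymbol\xi)}$ of \cite[Section~6]{LVW}, with the parameters $\xi_d=n+1-d$ chosen there. That they satisfy the relations of $\cH_N$ is known \cite{che05}, but the check is short.

\begin{lem}
The operators \eqref{eq:operators} make each $A_d$ an $\cH_N$-module.
\end{lem}

\begin{proof}
The relations \eqref{eq:hecke} follow from $\sigma y_i\sigma^{-1}=y_{\sigma(i)}$ for $\sigma\in S_N$. For commutativity, put $\mu=m+1$ and write $(a,b,c,w)$ for $a+X_{N-1}b+X_Nc+X_{N-1}X_Nw$, where the four entries involve only $X_1,\dots,X_{N-2}$. Then
\begin{align*}
x_N(a,b,c,w)&=(0,\ 0,\ \partial a+b+\mu c,\ \partial b+\mu w),\\
x_{N-1}(a,b,c,w)&=(-a,\ \partial a+\mu b,\ -b,\ \partial c+mw).
\end{align*}
Both composites give $(0,0,0,\partial^2a+\mu\partial b+\mu\partial c+m\mu w)$. Conjugating, we get $[y_i-s_{ij},y_j]=0$ for all $i\neq j$. So for $i<j$, the operator $x_i$ commutes with $y_j$. It also commutes with $s_{jr}$ for $r>j$, and hence with $x_j$.
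\end{proof}

\subsection{Restriction to the homology of the \texorpdfstring{$\Delta$}{Delta}-Springer variety}

\begin{thm}\label{thm:hecke}
For $0\leq d\leq k$, the subspace $H_{2d}(\dspr)\subseteq A_d$ is stable under $\cH_N$, and is an irreducible $\cH_N$-module.
\end{thm}

\begin{proof}
For stability it suffices to consider $x_N$. Let $\psi=g+X_Nh$ as in \eqref{eq:operators}, so that $x_N\psi=X_Nh'$ with $h'=\partial g+(m+1)h$. The Leibniz rule gives
\[
\partial^{m+1}\psi=\partial^mh'+X_N\partial^{m+1}h,\qquad
\partial^{m+1}(x_N\psi)=(m+1)\partial^mh'+X_N\partial^{m+1}h'.
\]
If the first expression vanishes, then $\partial^mh'=0$, so the second vanishes too. Stability now follows from \eqref{eq:exact}.

The sum \eqref{eq:sum} is nonempty, and its summands are irreducible and pairwise non-isomorphic over $S_N$. So an $\cH_N$-submodule $M$ is a sum of some of them. It suffices to show that $u_{j,d}\in M$ if and only if $u_{j+1,d}\in M$, whenever $j$ and $j+1$ both occur in \eqref{eq:sum}. Put $q=d-j$, so that $1\leq q\leq m$, and let
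\[
\eta=\varepsilon_{q-1}(X_{2j+1},\dots,X_{N-2}),\qquad u'=\phi_j\,(X_N-X_{N-1})\,\eta.
\]
The polynomial $u'$ is $u_{j+1,d}$ with its variables permuted. In particular, $\eta\neq0$. From \eqref{eq:derivative} and \eqref{eq:operators} we obtain
\begin{align}
x_Nu_{j,d}&=(n+1-d-j)\,\phi_j\,X_N\,\varepsilon_{q-1}(X_{2j+1},\dots,X_{N-1}),\label{eq:up}\\
x_Nu'&=\phi_j\,w,\qquad\text{where }w=X_N(m\eta-X_{N-1}\partial\eta).\label{eq:down}
\end{align}
Applying $1-s_{N-1}$ to \eqref{eq:up} gives $(n+1-d-j)u'$, a nonzero multiple of $u'$. So $u_{j,d}\in M$ implies $u'\in M$.

Conversely, average \eqref{eq:down} over the permutations of $X_{2j+1},\dots,X_N$. This replaces $w$ by the multiple of $\varepsilon_q(X_{2j+1},\dots,X_N)$ with the same value at $\mathbf 1=(1,\dots,1)$. By Euler's identity,
\[
w(\mathbf 1)=(m-q+1)\,\eta(\mathbf 1)\neq0.
\]
The average is therefore a nonzero multiple of $u_{j,d}$. So $u'\in M$ implies $u_{j,d}\in M$.
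\end{proof}

\subsection{Comparison with a tensor space}

Although we did not need the tensor space of \cite{LVW}, the sequence \eqref{eq:exact} explains why it appears. Identify $A$ with the $\mathfrak{gl}_2$-module $(\CC^2)^{\otimes N}$, so that the raising operator $e$ acts as $\partial$. Let $v_0,\dots,v_m$ be a weight basis of $S^m\CC^2$ with $ev_i=iv_{i-1}$. Then $e$ kills $\sum_i\psi_i\otimes v_i$ exactly when
\[
\psi_i=\frac{(-\partial)^i\psi_0}{i!}\quad(0\leq i\leq m)\qquad\text{and}\qquad\partial^{m+1}\psi_0=0.
\]
This is the rank one case of a classical description of highest weight vectors in tensor products \cite{PRV}. Taking $\psi_0$ thus identifies the space of highest weight vectors of weight $(n-d,d)$ in $(\CC^2)^{\otimes N}\otimes S^m\CC^2$ with $H_{2d}(\dspr)$, for $0\leq d\leq k$.

\begin{thebibliography}{MMMM00}

\bibitem[AcHe08]{AH}
P.~Achar and A.~Henderson, Orbit closures in the enhanced nilpotent cone. \emph{Adv. Math.} 219 (2008), no.~1, 27--62.

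\bibitem[CaKa08]{CK08}
S.~Cautis and J.~Kamnitzer, Knot homology via derived categories of coherent sheaves. I. The $\mathfrak{sl}(2)$-case. \emph{Duke Math. J.} 142 (2008), no.~3, 511--588.

\bibitem[Che05]{che05}
I.~Cherednik, \emph{Double affine Hecke algebras}. London Math. Soc. Lecture Note Ser. 319, Cambridge University Press, 2005.

\bibitem[Fun03]{Fun03}
F.~Fung, On the topology of components of some Springer fibers and their relation to Kazhdan--Lusztig theory. \emph{Adv. Math.} 178 (2003), no.~2, 244--276.

\bibitem[GiGr24]{GiGr}
M.~Gillespie and S.~Griffin, Cocharge and skewing formulas for $\Delta$-Springer modules and the Delta Conjecture. \emph{Int. Math. Res. Not. IMRN} (2024), rnae090.

\bibitem[GLW24]{GLW}
S.~Griffin, J.~Levinson and A.~Woo, Springer fibers and the Delta conjecture at $t=0$. \emph{Adv. Math.} 439 (2024), 109491.

\bibitem[Jam78]{James}
G.~D.~James, \emph{The representation theory of the symmetric groups}. Lecture Notes in Math. 682, Springer, 1978.

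\bibitem[JaPe79]{jp79}
G.~D.~James and M.~H.~Peel, Specht series for skew representations of symmetric groups. \emph{J. Algebra} 56 (1979), no.~2, 343--364.

\bibitem[Kat06]{Kato06}
S.~Kato, An exotic Springer correspondence for symplectic groups. 2006. arXiv:math/0607478.

\bibitem[LVW25]{LVW}
A.~Lacabanne, P.~Vaz and A.~Wilbert, Two-row Delta Springer varieties. \emph{Algebr. Comb.} 8 (2025), no.~4, 925--953. arXiv:2407.10792.

\bibitem[Mac95]{Mac}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}. Second edition, Oxford University Press, 1995.

\bibitem[PRV67]{PRV}
K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, Representations of complex semi-simple Lie groups and Lie algebras. \emph{Ann. of Math.} (2) 85 (1967), 383--429.

\bibitem[RYZ20]{RYZ}
B.~Rhoades, T.~Yu and Z.~Zhao, Harmonic bases for generalized coinvariant algebras. 2020. arXiv:2004.00767.

\bibitem[Rus11]{russell}
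H.~Russell, A topological construction for all two-row Springer varieties. \emph{Pacific J. Math.} 253 (2011), no.~1, 221--255.

\bibitem[RuTy11]{RuTy11}
H.~Russell and J.~Tymoczko, Springer representations on the Khovanov Springer varieties. \emph{Math. Proc. Cambridge Philos. Soc.} 151 (2011), no.~1, 59--81.

\bibitem[SaWi22]{SW22}
N.~Saunders and A.~Wilbert, Exotic Springer fibers for orbits corresponding to one-row bipartitions. \emph{Transform. Groups} 27 (2022), no.~3, 1111--1147.

\bibitem[Spa76]{Spa76}
N.~Spaltenstein, The fixed point set of a unipotent transformation on the flag manifold. \emph{Indag. Math.} 38 (1976), 452--456.

\bibitem[SpTe26]{SpTe}
H.~Spink and V.~Tewari, The Springer geometry of Specht polynomials, and Schubert cycle positivity for two-row Springer fiber components. 2026. arXiv:2607.17487.

\bibitem[Spr78]{spr78}
T.~A.~Springer, A construction of representations of Weyl groups. \emph{Invent. Math.} 44 (1978), no.~3, 279--293.

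\bibitem[StWe12]{SW12}
C.~Stroppel and B.~Webster, 2-block Springer fibers: convolution algebras and coherent sheaves. \emph{Comment. Math. Helv.} 87 (2012), no.~2, 477--520.

\bibitem[Suz98]{suz98}
T.~Suzuki, Representations of degenerate affine Hecke algebra and $\mathfrak{gl}_n$. \emph{Adv. Stud. Pure Math.} 28, 343--372.

\end{thebibliography}
\end{document}
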